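# The Sato–Tate conjecture for abelian varieties with transcendental moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the generalized Sato–Tate conjecture, that is, the equidistribution statement itself, for a large class of motives over finitely generated fields of characteristic 0. The class contains every abelian variety with geometric endomorphism ring ℤ that cannot be defined over ℚ̄, and every abelian variety of dimension at most 7 with no factor defined over ℚ̄. For arbitrary motives we reduce the conjecture to the case of number fields.

## 1. Introduction

To a motive over a finitely generated field of characteristic 0, Serre attaches a compact Lie group together with Frobenius conjugacy classes. He conjectures that these classes are equidistributed [Se94, §13], [Se12, chapters 8–9]. The algebraic Sato–Tate conjecture of Banaszak and Kedlaya [BK] describes the group. Cantoral-Farfán and Commelin [CC] deduce this description from the Mumford–Tate conjecture, for abelian motives over any such field.

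Equidistribution is a separate problem. Over number fields it is known for abelian varieties of CM type and many non-generic abelian surfaces [Jo], and for elliptic curves over totally real or CM fields [BGG, ACC]. In all these cases the simple factors of the Sato–Tate group have rank 1.

**Main result.** Every motive has a *constant part*, which is a Galois representation of a number field. We show that the Sato–Tate conjecture for a motive is equivalent to the conjecture for its constant part. We prove it when that part is potentially abelian. For abelian motives, the same condition gives all the conjectures considered in [CC]. We then verify the condition for abelian varieties of every dimension, for K3 surfaces, and for Lefschetz pencils.

The idea of averaging over a family goes back to Birch [Bi]. The estimate we use is the one behind Deligne's equidistribution theorem [De80, §3.5], used in families by Katz and Sarnak [KS, chapter 9]. Here the arithmetic monodromy group may be larger than the geometric one, and the family may be arbitrary. The use of monodromy for the Mumford–Tate conjecture is standard, see for instance [Mo]. The criteria in §4 are close to Saito's criteria for rigidity [Sa].

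This falls short of the full conjecture. We obtain no new case over a number field, and non-rigid families, which begin in dimension 8, are only reduced to a problem over a number field.

Section 2 fixes notation, §3 contains the theorem and its proof, and §4 contains the applications.

## 2. Preliminaries

Let $k$ be a finitely generated field of characteristic 0, with an embedding $\sigma\colon k\hookrightarrow\mathbb C$. Let $n$ be its transcendence degree and $K$ the algebraic closure of $\mathbb Q$ in $k$. We write $\Gamma_k$ and $\Gamma_K$ for the absolute Galois groups. Fix a prime $\ell$ and an embedding $\bar{\mathbb Q}_\ell\hookrightarrow\mathbb C$.

Motives and abelian motives are taken in the sense of André [An96]. Let $M$ be a motive over $k$. We add a summand $\mathbf 1(-1)$ to $M$, and write $V$ for the semisimplification of the $\ell$-adic realisation.

**Models.** Choose an open subscheme $B\subset\operatorname{Spec}\mathcal O_K[1/\ell]$ and a smooth morphism $\pi\colon S\to B$ of finite type, with geometrically irreducible fibres of dimension $n$, such that $S$ has function field $k$.

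After shrinking $S$ and $B$, the representation $V$ is a sum of subquotients of Tate twists of sheaves $R^if_*\mathbb Q_\ell$, where $f$ is smooth and projective over $S$. Hence $V$ is a sum of pure lisse sheaves [De74].

We write $q_x$ for the size of the residue field of a closed point $x$ of $S$ or $B$, and $F_x$ for a geometric Frobenius element.

**The Sato–Tate group.** Let $G$ be the Zariski closure of the image of $\Gamma_k$ in $\mathrm{GL}(V)$. It is reductive, so it is the stabiliser of its invariant tensors. These tensors have weight 0. Therefore the weight cocharacter $w$ takes values in $G$, and it is central.

Let $t\colon G\to\mathbb G_m$ be the character on $\mathbb Q_\ell(-1)$, so that $t(w(z))=z^2$. Put $G_1=\ker t$. The *Sato–Tate group* $\mathrm{ST}(M)$ is a maximal compact subgroup of $G_1(\mathbb C)$.

For a closed point $x\in S$, the semisimple part of $w(q_x^{-1/2})F_x$ lies in $G_1(\mathbb C)$, and its eigenvalues have absolute value 1. It thus determines a conjugacy class $\theta_x$ in $\mathrm{ST}(M)$.

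Let $r$ be an irreducible representation of $\mathrm{ST}(M)$, with character $\chi_r$. It is the restriction of an algebraic representation of $G_1$, which is defined over $\bar{\mathbb Q}_\ell$. Choose $m$ with $r(w(-1))=(-1)^m$, and extend $r$ to $G$ by letting $w(z)$ act as $z^m$. This gives a lisse sheaf $\mathcal F_r$ on $S$, pure of weight $m$, with
$$\operatorname{Tr}(F_x\mid\mathcal F_r)=q_x^{m/2}\chi_r(\theta_x).$$

**The constant part.** Let $N\subset G_1$ be the Zariski closure of the image of $\operatorname{Gal}(\bar k/k\bar K)$. It is normal in $G$. The *constant part* of $M$ is the homomorphism
$$\Gamma_K\longrightarrow (G/N)(\mathbb Q_\ell).$$
Its image is Zariski dense. It is unramified over $B$, because $\pi$ is smooth and surjective.

Let $\mathrm{ST}^c(M)$ be the image of $\mathrm{ST}(M)$ in $(G_1/N)(\mathbb C)$. Each closed point $v\in B$ gives a class $\theta_v$ in $\mathrm{ST}^c(M)$, as above. If $x$ has degree $j$ over $v$, then $\theta_x$ maps to $\theta_v^j$.

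We call an irreducible representation $r$ *constant* if $N$ acts trivially on it. The constant $r$ are exactly the irreducible representations of $\mathrm{ST}^c(M)$. A non-constant $r$ has no invariants under $N$, since $N$ is normal. It has no coinvariants either, since $N$ is reductive.

We say that $M$ has *toral constant part* if $(G/N)^\circ$ is a torus, or equivalently if $(G^\circ)^{\mathrm{der}}\subset N$. This condition is insensitive to finite extensions of $k$.

It is also stable under direct sums. Indeed, a simple factor of the derived group of $M\oplus M'$ that is not contained in $N$ commutes with $N^\circ$. If both summands have toral constant part, its image in the derived group of each summand is central, hence trivial. This is impossible.

**Monodromy of abelian motives.** Suppose that $M$ is abelian, and write $\mathrm{MT}(M)$ for its Mumford–Tate group with respect to $\sigma$. After a finite extension of $k$, the motive $M$ lies in the Tannakian category generated by an abelian variety $A$. We use the following facts.

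1. Hodge classes on powers of $A$ are fixed by an open subgroup of $\Gamma_k$. Hence $G^\circ\subset\mathrm{MT}(M)_{\mathbb Q_\ell}$ [De82].
2. The connected $\ell$-adic monodromy group of $A$ is reductive, and it has the same commutant as $\mathrm{MT}(A)_{\mathbb Q_\ell}$ [FW].
3. The group $G^\circ$ contains the connected centre of $\mathrm{MT}(M)_{\mathbb Q_\ell}$. This is due to Vasiu and to Ullmo and Yafaev; see [Co] for abelian motives over finitely generated fields.
4. Let $\mathrm{Mon}(M)$ be the connected algebraic monodromy group of the Betti realisation over $S\otimes_{\mathcal O_K,\sigma}\mathbb C$. It is a normal $\mathbb Q$-subgroup of $\mathrm{MT}(M)^{\mathrm{der}}$, and $\mathrm{Mon}(M)_{\mathbb Q_\ell}=N^\circ$.

The equality in (4) is the comparison theorem. Normality is [An92, theorem 1], which applies at a Hodge generic point. The point defined by $\sigma$ is Hodge generic: by (1), its Hodge tensors have finite monodromy orbits, so they are Hodge everywhere by the theorem of the fixed part.

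## 3. Main result

**Conjectures.** We consider the following statements.

- The *Sato–Tate conjecture*: the classes $\theta_x$, ordered by $q_x$, are equidistributed for the Haar measure of $\mathrm{ST}(M)$.
- The *Mumford–Tate conjecture*: $G^\circ=\mathrm{MT}(M)_{\mathbb Q_\ell}$.

For an irreducible representation $r$ of $\mathrm{ST}(M)$, put
$$L_S(s,r)=\prod_x\det\bigl(1-r(\theta_x)q_x^{-s}\bigr)^{-1},\qquad \operatorname{Re}s>n+1 .$$

**Theorem.** *Let $M$ be a motive over a finitely generated field $k$ of characteristic 0.*

*(i) The Sato–Tate conjecture holds for $M$ if and only if the classes $\theta_v$ are equidistributed in $\mathrm{ST}^c(M)$.*

*(ii) If the Sato–Tate conjecture holds for all motives over $K$, then it holds for all motives over $k$. The same is true with "abelian motives" in place of "motives".*

*(iii) If $M$ has toral constant part, then the Sato–Tate conjecture holds for $M$. Moreover, every $L_S(s,r)$ extends meromorphically to $\operatorname{Re}s>n+\frac12$. It has no zero or pole on $\operatorname{Re}s=n+1$, except for a simple pole at $s=n+1$ when $r$ is trivial.*

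*(iv) If $M$ is abelian and has toral constant part for one $\ell$, then it has toral constant part for every $\ell$. It satisfies the Mumford–Tate, motivic Tate, motivic Sato–Tate and algebraic Sato–Tate conjectures of [CC].*

*Proof.* We begin with an estimate in each fibre of $\pi$. Fix an irreducible $r$. For $v\in B$ and $j\ge1$, put
$$a_r(v,j)=\sum_{x\mapsto v,\ d_x\mid j}d_x\,\chi_r(\theta_x^{j/d_x}),$$
where $d_x$ is the degree of $x$ over $v$. The trace formula gives
$$a_r(v,j)=q_v^{-jm/2}\sum_i(-1)^i\operatorname{Tr}\bigl(F_v^j\mid H^i_c(S_{\bar v},\mathcal F_r)\bigr).$$
The groups on the right are stalks of the constructible sheaves $R^i\pi_!\mathcal F_r$, so their dimensions are bounded independently of $v$. The $i$-th group has weights at most $m+i$ [De80, 3.3.1].

Suppose that $r$ is not constant. The generic stalk of $R^{2n}\pi_!\mathcal F_r$ is a Tate twist of the space of $N$-coinvariants, which is zero. So this sheaf is supported on finitely many $v$. If instead $r$ is constant, then $a_r(v,j)=\chi_r(\theta_v^j)\,\#S_v(\mathbb F_{q_v^j})$.

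Put $c_r(v,j)=\chi_r(\theta_v^j)$ for constant $r$, and $c_r(v,j)=0$ otherwise. Since the fibres are geometrically irreducible, in both cases we get
$$a_r(v,j)=q_v^{jn}c_r(v,j)+O_r\bigl(q_v^{j(n-1/2)}\bigr)\tag{$*$}$$
for all $j$, and for all $v$ outside a finite set depending on $r$. For every $v$ we also have the trivial bound $a_r(v,j)=O_r(q_v^{jn})$.

*Proof of (i).* Consider the closed points $x$ with $q_x\le X$. Those above a fixed $v$ number $O(X^n)$. There are $O(X^{1/2})$ pairs $(v,j)$ with $j\ge2$ and $q_v^j\le X$, so the points with $d_x\geq2$ number $O(X^{n+1/2})$. Summing $(*)$ for $j=1$ therefore gives
$$\sum_{q_x\le X}\chi_r(\theta_x)=\sum_{q_v\le X}q_v^n\,c_r(v,1)+O_r\bigl(X^{n+1/2}\bigr).\tag{$**$}$$
For trivial $r$, the prime ideal theorem shows that the number of closed points is asymptotic to $X^{n+1}/((n+1)\log X)$.

By Weyl's criterion, the Sato–Tate conjecture says that $(**)$ is $o(X^{n+1}/\log X)$ for every non-trivial irreducible $r$. This holds for non-constant $r$. For constant $r$, partial summation in each direction shows that it is equivalent to
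$$\sum_{q_v\le X}\chi_r(\theta_v)=o(X/\log X).$$
This is Weyl's criterion for $\mathrm{ST}^c(M)$.

*Proof of (ii).* Choose a closed point $y$ of $S_K$, with residue field $K_y$. Let $\tau$ be a representation of $G/N$, viewed as a representation of $\Gamma_K$. Its restriction to $\Gamma_{K_y}$ is the fibre at $y$ of a sheaf in the tensor category generated by $V$. It is therefore a subquotient of a sum of Tate twists of cohomology groups of smooth projective $K_y$-schemes.

The representation $\tau$ embeds in $\operatorname{Ind}_{K_y}^K(\tau|_{\Gamma_{K_y}})$. Viewing those schemes over $K$, we see that $\tau$ is a subquotient of the realisation of a motive $M'$ over $K$. If $M$ is abelian, we can use powers of an abelian variety and finite étale schemes, and then $M'$ is abelian.

Take $\tau$ faithful. The monodromy group of $M'$ then surjects onto $G/N$, compatibly with $w$, with $t$, and with Frobenius elements. Hence $\mathrm{ST}(M')$ surjects onto a conjugate of $\mathrm{ST}^c(M)$. Equidistribution passes to quotients, so (i) applies.

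*Proof of (iii).* Let $r$ be constant and non-trivial, and let $\tau$ be the corresponding irreducible representation of $\Gamma_K$. Write $L_K(s,r)$ for the Euler product over $B$ formed with the classes $\theta_v$. We argue in three steps.

1. The torus $(G/N)^\circ$ is normal, so the weight spaces of $r$ are permuted transitively. Hence $\tau=\operatorname{Ind}_{K'}^K\tau'$, where $K'/K$ is finite and $\tau'$ is irreducible with finite projective image. By Tate's lifting theorem [Se77, §6], this projective representation lifts to a representation $\alpha$ with finite image. Thus $\tau'=\alpha\otimes\psi$ for a character $\psi$.

2. By the proof of (ii), $\tau$ is a subquotient of the realisation of a motive. So it is Hodge–Tate [Fa88], and so is $\psi$. Therefore $\psi$ comes from an algebraic Hecke character [Se68, chapter III], of weight $m$. Let $\psi_u$ be its unitary normalisation. Up to finitely many factors, $L_K(s,r)$ is the Artin–Hecke $L$-function $L(s,\alpha\otimes\psi_u)$.

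3. Brauer induction and Hecke's theorems show that this function is meromorphic. They also show that it is holomorphic and non-zero on $\operatorname{Re}s\ge1$, unless the irreducible representation $\alpha\otimes\psi_u$ is an imaginary power of the norm. In that case $\tau'$ is an algebraic character that is a complex power of the norm, hence an integral power. As $\tau$ is irreducible, this forces $K'=K$. Then $r$ is trivial on $G_1$, contrary to our assumption.

The Tauberian theorem [Se68, appendix to chapter I] now shows that the $\theta_v$ are equidistributed. By (i), the Sato–Tate conjecture holds for $M$.

For the second assertion, write
$$\log L_S(s,r)=\sum_{v,j}\frac{a_r(v,j)}{j\,q_v^{js}}.$$
The error terms in $(*)$ give a series that converges absolutely for $\operatorname{Re}s>n+\frac12$. So do the terms at the finitely many excluded $v$. Up to a holomorphic function without zeros on this half-plane, $L_S(s,r)$ therefore equals $1$ for non-constant $r$, and equals $L_K(s-n,r)$ for constant $r$. The assertion follows from step 3, and from the properties of the zeta function of $K$ when $r$ is trivial.

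*Proof of (iv).* We first show that $\mathrm{Mon}(M)=\mathrm{MT}(M)^{\mathrm{der}}$. For this we may enlarge $k$, so let $A$ be as in §2. Write $G_A^\circ$ for its connected $\ell$-adic monodromy group.

Suppose that the equality fails. By fact (4), there is a $\mathbb Q$-simple factor $J$ of $\mathrm{MT}(M)^{\mathrm{ad}}$ in which $\mathrm{Mon}(M)$ has trivial image. It is also a factor of $\mathrm{MT}(A)^{\mathrm{ad}}$.

The image of $G_A^\circ$ in $J_{\mathbb Q_\ell}$ is a quotient of $G^\circ/N^\circ$, so it is a torus. It is thus the image of the connected centre of $G_A^\circ$. By fact (2), that centre commutes with $\mathrm{MT}(A)_{\mathbb Q_\ell}$, so the image is trivial.

Consequently the normal semisimple subgroup of $\mathrm{MT}(A)$ corresponding to $J$ commutes with $G_A^\circ$. By fact (2) again, it is central in $\mathrm{MT}(A)$. This is a contradiction.

The equality $\mathrm{Mon}(M)=\mathrm{MT}(M)^{\mathrm{der}}$ does not involve $\ell$. With facts (1) and (4), it shows that the constant part is toral for every $\ell$. With fact (3), it also gives the Mumford–Tate conjecture. The remaining conjectures follow over the original field $k$ by the theorem of [CC]. ∎

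**Remark.** If $N=G_1$, then no non-trivial $r$ is constant. In that case $(**)$ gives equidistribution with an unconditional power saving for every character.

## 4. New instances of the Sato–Tate conjecture

By facts (1) and (4), an abelian motive has toral constant part in two situations:

- $\mathrm{MT}(M)$ is a torus;
- $\mathrm{MT}(M)^{\mathrm{ad}}$ is $\mathbb Q$-simple and $\mathrm{Mon}(M)\ne1$.

**Corollary.** *Let $A$ be an abelian variety over $k$. Suppose that every simple factor $A'$ of $A_{\bar k}$ is either of CM type, or cannot be defined over $\bar{\mathbb Q}$ and satisfies one of the following conditions.*

*(a) The centre of $\operatorname{End}(A')\otimes\mathbb Q$ is $\mathbb Q$ or an imaginary quadratic field.*

*(b) The dimension of $A'$ has at most two prime factors, counted with multiplicity.*

*(c) Over some finite extension $k'$ of $k$, the variety $A'$ fails to have potentially good reduction along a prime divisor of a normal $K$-variety with function field $k'$.*

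*Then $A$ satisfies the Sato–Tate conjecture, as well as the Mumford–Tate and algebraic Sato–Tate conjectures.*

*Proof.* Having toral constant part is stable under sums and insensitive to finite extensions. We may therefore assume that $A=A'$ has dimension $g$ and is not defined over $\bar{\mathbb Q}$.

If the monodromy were finite, the period map would be constant by the theorem of the fixed part. The map from $S_K$ to the moduli space would then be constant, so $A_{\bar k}$ would be defined over $\bar{\mathbb Q}$. Hence $\mathrm{Mon}(A)\neq1$. It remains to show that $\mathrm{MT}(A)^{\mathrm{ad}}$ is $\mathbb Q$-simple.

Suppose not, and write $\mathrm{MT}(A)^{\mathrm{der}}=H'\cdot H''$ as an almost direct product of non-trivial $\mathbb Q$-groups. Let $Z$ be the centre of $\operatorname{End}(A_{\bar k})\otimes\mathbb Q$, and let $d^2$ be the dimension of this algebra over $Z$. Let $f$ be the degree of the maximal totally real subfield of $Z$. Then
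$$H^1(A_\sigma,\mathbb C)=\bigoplus_{\tau\colon Z\to\mathbb C}(W'_\tau\otimes W''_\tau)^{\oplus d},$$
where $W'_\tau$ and $W''_\tau$ are irreducible representations of $\operatorname{Lie}H'$ and $\operatorname{Lie}H''$.

The group $\operatorname{Aut}(\mathbb C)$ permutes the $\tau$ transitively. So $a=\dim W'_\tau$ and $b=\dim W''_\tau$ are independent of $\tau$. Both are at least 2, because $H'$ and $H''$ act faithfully. We have
$$2g=[Z:\mathbb Q]\,d\,ab .$$

Let $\mu'$ and $\mu''$ be the components of the differential of the Hodge cocharacter in the two complexified Lie algebras. Both are non-zero, by minimality of the Mumford–Tate group. Choose $\tau'$ with $\mu'\ne0$ on $W'_{\tau'}$, and $\tau''$ with $\mu''\neq0$ on $W''_{\tau''}$.

The Hodge cocharacter has only two weights. So $\mu'$ and $\mu''$ cannot both act non-trivially on the same summand. Complex conjugation changes their signs, so $\tau''$ differs from both $\tau'$ and $\bar\tau'$. Hence $f\ge2$, which contradicts (a).

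If $Z$ is a CM field, then $g=fdab$ has at least three prime factors. If $Z$ is totally real, then $d\le2$ by Albert's classification, and all $W'_\tau$ and $W''_\tau$ are self-dual. The eigenvalues of $\mu'$ on $W'_{\tau'}$ are then $\pm\frac12$, with equal multiplicities. So $a$ is even, and likewise $b$. There are two cases.

- If $d=2$, then $g=fab$.
- If $d=1$, then $W'_\tau\otimes W''_\tau$ is symplectic. This rules out $a=b=2$. Thus $g=f\cdot2\cdot(ab/4)$, with $ab/4\ge2$.

In every case $g$ has at least three prime factors, which contradicts (b).

Under (c), a power of the local monodromy around the divisor is unipotent. It is non-trivial by the criterion of Néron–Ogg–Shafarevich. So $\mathrm{MT}(A)^{\mathrm{der}}$ has a $\mathbb Q$-isotropic, $\mathbb Q$-simple factor, and we take this factor as $H'$.

The group $H'_{\mathbb R}$ then has no compact factor. Conjugation by the Weil operator is a Cartan involution, so $\mu'$ is non-zero on every geometric simple factor of $H'$. It is therefore non-zero on every $W'_\tau$. This contradicts the existence of $\tau''$. ∎

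Condition (a) covers all abelian varieties with geometric endomorphism ring $\mathbb Z$ that are not defined over $\bar{\mathbb Q}$, whatever their Mumford–Tate group. Condition (b) covers all abelian varieties of dimension at most 7 with no factor defined over $\bar{\mathbb Q}$. The same bound occurs in [Sa], and the non-rigid family of Faltings [Fa83] has dimension 8.

For $A$ as in the corollary, apply part (iii) of the theorem to the constituents of $H^{2i}(A_{\bar k},\mathbb Q_\ell(i))$. It shows that the $L$-function of $H^{2i}(A)$ over $S$ has a pole at $s=n+1+i$ whose order is the dimension of the space of $\Gamma_k$-invariants. For $i=1$ this dimension is the Néron–Severi rank of $A$ over $k$ [FW]. So Tate's conjecture on poles [Ta] holds for divisors on these varieties.

**K3 surfaces.** Let $Y$ be a K3 surface over $k$ that cannot be defined over $\bar{\mathbb Q}$. Its motive is abelian [An96, §7], and its monodromy is infinite by the Torelli theorem. Let $T$ be its rational transcendental Hodge structure, with endomorphism field $E$.

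By Zarhin [Za], the Hodge group is the restriction of scalars of $\mathrm{SO}_E(T)$ if $E$ is totally real, and of $\mathrm U_E(T)$ otherwise. Its adjoint group is $\mathbb Q$-simple, except possibly when $E$ is totally real and $\dim_ET=4$. Outside that case, $Y$ satisfies the Sato–Tate conjecture. In particular it does so whenever its geometric Picard number is not congruent to 2 modulo 4.

**Lefschetz pencils.** Let $M$ be the vanishing cohomology of the generic member of a Lefschetz pencil over a number field. This motive need not be abelian. By [De74, 5.10] and [De80, 4.4.1], its geometric monodromy group is the full symplectic group, the full orthogonal group, or a finite absolutely irreducible group.

In the first two cases $G$ acts by similitudes, and in the third $G^\circ$ acts by scalars. The constant part is toral in each case, so $M$ satisfies the Sato–Tate conjecture.
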